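\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title[Self-improvement of abstract Poincar\'e inequalities]{A short proof of the self-improvement of abstract Poincar\'e type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernicot and Martell showed that a generalized Poincar\'e inequality improves from $L^{p_0}$ to weak $L^q$ when the oscillations are given by commuting operators with off-diagonal decay. We give a short proof of their theorem in its full range. It consists of one algebraic identity and one telescoping sum, taken along the Calder\'on-Zygmund cubes of a single set. There is no good-$\lambda$ inequality, Whitney covering or absorption argument, and some of the original hypotheses are not used. The same argument gives the weighted and the two-functional versions of the theorem.
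\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

A bound for the mean oscillation of a function, if it holds on all cubes, often forces more integrability than it displays. Functions in $BMO$ are exponentially integrable on cubes \cite{JN}, and the Poincar\'e inequality with a gradient in $L^p$, $p<n$, leads to an estimate at the Sobolev exponent. B.~Franchi, C.~P\'erez and R.L.~Wheeden \cite{FPW} traced such gains to a common source. If
$$
\frac1{|Q|}\int_Q|f-f_Q|\,dx\le a(Q)
$$
for all cubes, and the functional $a$ satisfies a summability condition called $D_q$, then $f-f_Q$ lies in $L^{q,\infty}(Q)$. Refinements and other proofs can be found in \cite{MP,Mil,CP,CPZ}.

In problems governed by an operator $L$, the mean value $f_Q$ is replaced by an approximation such as $e^{-\ell(Q)^2L}f$, see \cite{DY,HM}. For approximations whose kernels decay pointwise, the self-improvement was obtained in \cite{JM,BJM}. F.~Bernicot and J.M.~Martell \cite[Theorem 3.1]{BM} then proved it for abstract oscillations $B_Qf$, where the operators $B_Q$ commute and satisfy $L^{p_0}-L^{q_0}$ off-diagonal estimates. These operators need not be local or have kernels. When they are local and $(p_0,q_0)=(1,\infty)$, L.~Berkovits, J.~Kinnunen and Martell \cite{BKM} have given a short argument based on a dyadic good-$\lambda$ inequality. We know of no proof of the general theorem other than the original one.

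That proof begins by transferring the hypothesis and the conclusion from $B_Q$ to $B_Q^2$. It then takes Whitney decompositions of the level sets of a maximal function of $B_Q^2f$, localizes by means of lemmas from \cite{JM}, and sorts the Whitney cubes into two classes. This, with several compositions of off-diagonal estimates, yields a good-$\lambda$ inequality with two parameters. A truncation and an absorption finish the argument.

In this paper we prove the theorem without those steps. Two observations replace them. The first is that commutativity gives
\begin{equation}\label{eq:identity}
B_P-B_R=(I-B_RB_R)\,B_P-(I-B_RB_P)\,B_R .
\end{equation}
For $R\subset P$, each operator in parentheses is the sum of two operators that the hypotheses estimate directly. Thus $B_Pf-B_Rf$ is controlled in $L^{q_0}(R)$ without composing any estimates. The second is that the stopping cubes can be chosen from the one set $E=\{x\in Q:|B_Qf(x)|>t\}$ that has to be measured. We take the maximal dyadic cubes in which $E$ has density larger than $2^{-j}$, and we telescope $B_Qf$ along them. Integrating over $E$ produces a geometric series, which converges because $q<q_0$.

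The ingredients have precedents. The idea of applying $B_R$ twice, and the way we treat the dilates of $R$, come from \cite[Proposition 5.4]{BM}, whose proof uses a relative of \eqref{eq:identity} for $B_R^2-B_P^2$. Decomposing a test function at all heights is the classical route to the duality inequality for the sharp maximal function \cite[Chapter IV]{Ste}; see also \cite{Ler}. Telescoping a family of functions along nested cubes, followed by H\"older's inequality against a test function, appears in the sparse domination of A.K.~Lerner, E.~Lorist and S.~Ombrosi \cite[Section 3]{LLO}. There the cubes are built recursively from the functions in the family. Finally, $D_q$ is converted into a weak-type bound for a maximal function as in \cite{BKM}. We use no result from these works. The only tools in the proof of the main theorem are the textbook facts listed in Section \ref{sec:prelim}.

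Section \ref{sec:prelim} also contains the definitions. In Section \ref{sec:main} we state the main result, Theorem \ref{thm:main}, and its weighted extension. Section \ref{sec:appl} recalls how John-Nirenberg inequalities follow from it. The proofs are in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Cubes in $\R^n$ are half-open, with sides parallel to the axes. A cube $Q$ has sidelength $\ell(Q)$, its concentric dilates are written $\lambda Q$, and $\D(Q)$ is the family of its dyadic subcubes, $Q$ included. The sign $\subset$ allows equality. We write $\|h\|_{X,Q}$ for the norm of $h$ in $X(Q,dx/|Q|)$, and abbreviate $\|h\|_{L^p,Q}$ to $\|h\|_{p,Q}$. The maximal function
$$
M_ph(x)=\sup_{Q\ni x}\|h\|_{p,Q},\qquad 1\le p<\infty,
$$
satisfies $\|M_ph\|_{L^{p,\infty}}\lesssim\|h\|_{L^p}$ by the Hardy-Littlewood theorem.

Besides this and Lebesgue's differentiation theorem we need two standard facts, see \cite{Gra,Ste}. By Vitali's lemma, a family of cubes with bounded sidelengths has a pairwise disjoint subfamily $\{S_i\}_i$ such that the cubes $5S_i$ cover its union. By Kolmogorov's inequality, for any measure $\mu$, any measurable set $F$ and $0<\delta<s<\infty$,
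\begin{equation}\label{eq:Kolmogorov}
\int_F|h|^\delta\,d\mu\le\frac{s}{s-\delta}\,\|h\|_{L^{s,\infty}(\mu)}^\delta\,\mu(F)^{1-\delta/s}.
\end{equation}

\subsection{Oscillation operators}

Let $\mathbb B=(B_Q)_Q$ be a family of linear operators indexed by cubes, and put $A_Q=I-B_Q$. The model is $B_Q=(I-e^{-\ell(Q)^2L})^N$. As in \cite{BM}, it is understood that the operators act on the functions in $L^{p_0}_{\rm loc}(\R^n)$ under consideration.

\begin{definition}[{\cite[Definition 2.1]{BM}}]\label{def:O}
Let $1\le p_0\le q_0\le\infty$. The family $\mathbb B$ is $O(p_0,q_0)$ if there are fast decay sequences $\{\alpha_k\}_{k\ge2}$ and $\{\beta_k\}_{k\ge2}$ of non-negative numbers such that:
\begin{enumerate}\itemsep=.15cm
\item[$(a)$] $B_QB_R=B_RB_Q$ for all cubes $Q$ and $R$.
\item[$(b)$] The norms of the operators $B_Q$ on $L^{p_0}(\R^n)$ are bounded independently of $Q$.
\item[$(c)$] For every cube $Q$ we have $\|A_Q(h\chi_{4Q})\|_{q_0,2Q}\le\alpha_2\|h\|_{p_0,4Q}$, and
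$$
\|A_Q(h\chi_{\R^n\setminus2^{j+1}Q})\|_{q_0,2^jQ}\le\sum_{k\ge2}\alpha_{k+j}\,\|h\|_{p_0,2^{k+j}Q},\qquad j\ge1.
$$
\item[$(d)$] For all cubes $R\subset Q$,
\begin{equation}\label{eq:BA}
\|B_RA_Qh\|_{q_0,2R}\le\sum_{k\ge2}\beta_k\,\|h\|_{p_0,2^kQ}.
\end{equation}
\end{enumerate}
\end{definition}

No rate is prescribed for ``fast decay''. The usual examples are $C\,2^{-kN}$ and $C\,e^{-c4^k}$, and our proof only needs $\sum_k(\alpha_k+\beta_k)<\infty$. Adding the first estimate in $(c)$ to the case $j=1$ of the second, we get
\begin{equation}\label{eq:A}
\|A_Qh\|_{q_0,2Q}\le\sum_{k\ge2}\alpha_k\,\|h\|_{p_0,2^kQ}.
\end{equation}

\subsection{Functionals}

A functional assigns to each cube $Q$ a quantity $a(Q)\ge0$, which may depend on the function being studied.

\begin{definition}[\cite{FPW}]
Let $1\le q<\infty$. We write $a\in D_q$ if there is a constant $C\ge1$ such that
$$
\sum_ia(Q_i)^q\,|Q_i|\le C^q\,a(Q)^q\,|Q|
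$$
whenever the $Q_i$ are pairwise disjoint cubes inside a cube $Q$. The least such $C$ is $\|a\|_{D_q}$.
\end{definition}

\section{Main results}\label{sec:main}

Given $\mathbb B$ in $O(p_0,q_0)$, we call a sequence $\{\tilde\gamma_k\}_{k\ge1}$ \emph{admissible} if
\begin{equation}\label{eq:gamma}
\tilde\gamma_1\ge1,\qquad\qquad
\tilde\gamma_k\ge\alpha_l+\beta_l\quad\text{whenever } k,l\ge2 \text{ and } l\ge k-1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le p_0<q<q_0\le\infty$ and let $\mathbb B$ be $O(p_0,q_0)$. Suppose that $f\in L^{p_0}_{\rm loc}(\R^n)$ and the functional $a$ satisfy
\begin{equation}\label{eq:hyp}
\|B_Qf\|_{p_0,2^kQ}\le a(2^kQ)\qquad\text{for all cubes $Q$ and all $k\ge0$}.
\end{equation}
Take any admissible sequence and set
$$
\tilde a(Q)=\sum_{k\ge1}\tilde\gamma_k\,a(2^kQ).
$$
If $\tilde a\in D_q$, then every cube $Q$ satisfies
\begin{equation}\label{eq:conclusion}
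\|B_Qf\|_{L^{q,\infty},Q}\le C\,\|\tilde a\|_{D_q}\,\tilde a(2Q),
\end{equation}
where $C$ depends only on $n$, $p_0$, $q$, $q_0$ and $\sum_k(\alpha_k+\beta_k)$.
\end{theorem}

\begin{remark}\label{rem:coefficients}
This contains \cite[Theorem 3.1]{BM}, which asserts that the implication holds for some fast decay sequence $\tilde\gamma_k$. Indeed, if $\alpha_k+\beta_k\le\varphi(k)$ with $\varphi$ non-increasing, then $\tilde\gamma_1=1$, $\tilde\gamma_2=\varphi(2)$ and $\tilde\gamma_k=\varphi(k-1)$ for $k\ge3$ is an admissible choice. Thus decay of either form $C\,2^{-kN}$ or $C\,e^{-c4^k}$ passes to $\tilde\gamma_k$. If $\alpha_k$ and $\beta_k$ are positive and non-increasing, the explicit coefficients of \cite[Remark 5.6]{BM} are also admissible, after multiplication by a constant.
\end{remark}

\begin{remark}\label{rem:hypotheses}
From Definition \ref{def:O} the proof uses only $(a)$, \eqref{eq:BA} and \eqref{eq:A}. Moreover, the two estimates are applied only to functions $h=B_Sf$. So $f$ may be a distribution, as in \cite[Remark 5.5]{BM}, provided that the $B_Sf$ belong to $L^{p_0}_{\rm loc}(\R^n)$ and $B_RB_Sf=B_SB_Rf$.
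\end{remark}

\begin{corollary}\label{cor:strong}
In the situation of Theorem \ref{thm:main}, $\|B_Qf\|_{p,Q}\lesssim\tilde a(2Q)$ for every $p_0\le p<q$.
\end{corollary}

This follows from \eqref{eq:conclusion} and \eqref{eq:Kolmogorov}.

\subsection{Some improvements}

A weight $w$ is in the reverse H\"older class $RH_\rho$, $1<\rho<\infty$, if $\|w\|_{\rho,Q}\lesssim\|w\|_{1,Q}$ for all cubes. We set $RH_1=A_\infty=\bigcup_{\rho>1}RH_\rho$. The norm $\|h\|_{X(w),Q}$ is taken on $Q$ with respect to $dw/w(Q)$, where $dw=w\,dx$.

\begin{theorem}\label{thm:weighted}
Keep the hypotheses of Theorem \ref{thm:main}, except for $\tilde a\in D_q$. Let $w\in RH_{(q_0/q)'}$, and let $\bar a$ be a functional such that
\begin{equation}\label{eq:pair}
\sum_i\tilde a(Q_i)^q\,w(Q_i)\le\bar a(Q)^q\,w(Q)
\end{equation}
whenever the $Q_i$ are pairwise disjoint cubes inside a cube $Q$. Then, for all cubes $Q$,
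$$
\|B_Qf\|_{L^{q,\infty}(w),Q}\lesssim\bar a(2Q).
$$
\end{theorem}

The cases $w\equiv1$ and $\bar a=C\tilde a$ are Theorems 3.6 and 3.11 of \cite{BM}. That paper also contains an exponential estimate and variants without commutativity, which we do not reprove.

\section{Applications}\label{sec:appl}

We recall one consequence of the theorem, taken from \cite[Section 4]{BM}. For $\sigma\ge0$ let
$$
[f]_{\sigma,p}=\sup_Q\,\ell(Q)^{-\sigma}\,\|B_Qf\|_{p,Q}.
$$

\begin{corollary}
Let $\mathbb B$ be $O(p_0,q_0)$, with $B_Q$ depending only on $\ell(Q)$. Assume that $\sum_k2^{k\sigma}\tilde\gamma_k<\infty$ for some admissible sequence. Then $[f]_{\sigma,p}\approx[f]_{\sigma,p_0}$ for $p_0<p<q_0$.
\end{corollary}

\begin{proof}
One inequality is Jensen's. For the other, assume $[f]_{\sigma,p_0}<\infty$ and put $a(Q)=[f]_{\sigma,p_0}\,\ell(Q)^\sigma$. Tiling $2^kQ$ by translates of $Q$ gives \eqref{eq:hyp}. The functional $\tilde a$ is a constant multiple of $a$ and increases with the cube, so $\|\tilde a\|_{D_q}=1$ for every $q$. Now apply Corollary \ref{cor:strong} with $p<q<q_0$.
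\end{proof}

Let $L$ be a second order divergence form elliptic operator, and let $p_0<q_0$ lie in the range where its semigroup has off-diagonal estimates. For $N\ge n/(2q_0)$, the family $(I-e^{-\ell(Q)^2L})^N$ is $O(p_0,q_0)$ with Gaussian coefficients \cite[Proposition 4.5]{BM}. With Remark \ref{rem:hypotheses}, the corollary is then the John-Nirenberg inequality for the $BMO$ and Lipschitz spaces of \cite{HM,HMM}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For a cube $P$ write $G_P=M_{p_0}(\chi_{2P}B_Pf)$. The off-diagonal estimates and the commutativity enter only through the following comparison, proved in Section \ref{sec:aux}.

\begin{proposition}\label{prop:compare}
Let $P$ be a cube and $R\in\D(P)$. Let $R^*$ be the cube concentric with $R$ such that $\ell(R^*)=\ell(P)$. Then $R^*\subset2P$ and, for every $x\in R$,
$$
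\|B_Pf-B_Rf\|_{q_0,R}\lesssim\tilde a(R)+\tilde a(R^*)+\tilde a(P)+G_P(x).
$$
\end{proposition}

\medskip
\noindent\emph{Step 1: two maximal functions.}
Fix $Q$; we may assume $\tilde a(2Q)<\infty$. Let $\G$ be the countable family of all cubes $2^mR\subset2Q$ with $R\in\D(Q)$ and $m\ge0$, and put
$$
H=\sup_{S\in\G}\,\tilde a(S)\,\chi_S,\qquad K=\|H\|_{L^{q,\infty}(\R^n)}.
$$
Given $\lambda>0$, apply Vitali's lemma to the cubes $S\in\G$ with $\tilde a(S)>\lambda$. The selected cubes $S_i$ are disjoint and lie in $2Q$, so
\begin{equation}\label{eq:Vitali}
\lambda^q\,|\{H>\lambda\}|\le5^n\sum_i\tilde a(S_i)^q\,|S_i|\le10^n\,\|\tilde a\|_{D_q}^q\,\tilde a(2Q)^q\,|Q|.
\end{equation}
Hence $K\lesssim\|\tilde a\|_{D_q}\,\tilde a(2Q)\,|Q|^{1/q}$, and it is enough to prove that
\begin{equation}\label{eq:goal}
t\,|E|^{1/q}\lesssim K,\qquad\text{where } t>0 \text{ and } E=\{x\in Q:|B_Qf(x)|>t\}.
\end{equation}

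Let $P\in\D(Q)$. By \eqref{eq:hyp} we have $\|B_Pf\|_{p_0,2P}\le a(2P)\le\tilde a(P)$. The weak type of $M_{p_0}$ and \eqref{eq:Kolmogorov} then give
\begin{equation}\label{eq:G}
\int_PG_P^{1/2}\,dx\lesssim|P|\,\tilde a(P)^{1/2}\le\int_PH^{1/2}\,dx.
\end{equation}
The square root is there to allow $p_0=1$.

\medskip
\noindent\emph{Step 2: the cubes of $E$.}
Assume $|E|>0$. For $j\ge1$ let $\Sc_j$ consist of the maximal cubes $R\in\D(Q)$ such that $|E\cap R|>2^{-j}|R|$, and let $\Omega_j$ be their union. The cubes in $\Sc_j$ are disjoint, and the parent of any of them other than $Q$ fails the density condition. Therefore
\begin{equation}\label{eq:CZ}
|\Omega_j|\le2^j|E|,\qquad\qquad|E\cap R|\le2^{n-j}|R|\quad\text{for } R\in\Sc_j\setminus\{Q\}.
\end{equation}
By the differentiation theorem, almost every $x\in E$ lies in $\Omega_1$. Such a point belongs to a chain of cubes $R_1\subset R_2\subset\cdots$ with $R_j\in\Sc_j$, and $R_j=Q$ for all large $j$. Thus $B_Qf=B_{R_1}f+\sum_{j\ge1}(B_{R_{j+1}}f-B_{R_j}f)$, and the sum is finite. Since $|B_Pf|\le G_P$ a.e.\ in $P$, we obtain, a.e.\ in $E$,
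\begin{equation}\label{eq:telescope}
t<|B_Qf|\le\sum_{P\in\Sc_1}G_P\,\chi_P+\sum_{j\ge1}\ \sum_{P\in\Sc_{j+1}}\ \sum_{R\in\Sc_j,\ R\subsetneq P}|B_Pf-B_Rf|\,\chi_R .
\end{equation}

\medskip
\noindent\emph{Step 3: integration over $E$.}
Let $j$, $P$, $R$ be as in the last sum. The cubes $R$, $R^*$ and $P$ belong to $\G$ and contain $R$. So Proposition \ref{prop:compare} gives $\|B_Pf-B_Rf\|_{q_0,R}\lesssim H(x)+G_P(x)$ for every $x\in R$. By H\"older's inequality and \eqref{eq:CZ},
\begin{equation}\label{eq:Holder}
\begin{split}
\int_{E\cap R}|B_Pf-B_Rf|^{1/2}\,dx
&\le|R|\left(\frac{|E\cap R|}{|R|}\right)^{1-\frac1{2q_0}}\|B_Pf-B_Rf\|_{q_0,R}^{1/2}\\
&\lesssim2^{-j(1-\frac1{2q_0})}\int_R\big(H^{1/2}+G_P^{1/2}\big)\,dx,
\end{split}
\end{equation}
where $1/q_0=0$ if $q_0=\infty$. For fixed $j$ and $P$ the cubes $R$ are disjoint. By \eqref{eq:G}, the last integrals therefore add up to at most $C\int_PH^{1/2}\,dx$. The cubes $P\in\Sc_{j+1}$ are also disjoint, and their union is $\Omega_{j+1}$.

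Now take square roots in \eqref{eq:telescope}, term by term, and integrate over $E$. The first sum is handled by \eqref{eq:G}, and the second by the preceding paragraph. Then \eqref{eq:Kolmogorov} and $|\Omega_j|\le2^j|E|$ give
$$
t^{1/2}\,|E|\lesssim\sum_{j\ge1}2^{-j(1-\frac1{2q_0})}\int_{\Omega_j}H^{1/2}\,dx
\lesssim K^{1/2}\,|E|^{1-\frac1{2q}}\sum_{j\ge1}2^{-\frac j2(\frac1q-\frac1{q_0})}.
$$
The series converges because $q<q_0$. Since $0<|E|\le|Q|<\infty$, this is \eqref{eq:goal}. \qed

\subsubsection{Proof of the auxiliary result}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Write $R^*=2^mR$ with $m\ge0$. This cube has the size of $P$, and its center is interior to $P$. Hence
\begin{equation}\label{eq:geometry}
2^iR^*\subset2^{i+1}P,\qquad2^iP\subset2^{i+1}R^*,\qquad i\ge0,
\end{equation}
and in each inclusion the measures are in ratio $2^n$. In particular $R^*\subset2P$.

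By $(a)$ we have $B_RB_RB_P=B_RB_PB_R$, which is \eqref{eq:identity}. Thus
$$
B_Pf-B_Rf=(I-B_RB_R)(B_Pf)-(I-B_RB_P)(B_Rf).
$$
For any cube $S\supset R$ we have $I-B_RB_S=A_R+B_RA_S$. So \eqref{eq:A} and \eqref{eq:BA} give
\begin{equation}\label{eq:one}
\|(I-B_RB_S)h\|_{q_0,R}\lesssim\sum_{k\ge2}\big(\alpha_k\,\|h\|_{p_0,2^kR}+\beta_k\,\|h\|_{p_0,2^kS}\big).
\end{equation}

First take $S=P$ and $h=B_Rf$. The cubes $2^kR$ and $2^{k+1}R^*$ are dyadic dilates of $R$, so \eqref{eq:hyp} applies to them. With \eqref{eq:geometry} and \eqref{eq:gamma}, this bounds the right side of \eqref{eq:one} by
$$
\sum_{k\ge2}\alpha_k\,a(2^kR)+2^{n/p_0}\sum_{k\ge2}\beta_k\,a(2^{k+1}R^*)\lesssim\tilde a(R)+\tilde a(R^*).
$$

Next take $S=R$ and $h=B_Pf$, and let $x\in R$. If $k\le m$, then $x\in2^kR\subset2P$, and so $\|h\|_{p_0,2^kR}\le G_P(x)$. If $k>m$, then $2^kR=2^{k-m}R^*$, and \eqref{eq:geometry} and \eqref{eq:hyp} give $\|h\|_{p_0,2^kR}\le2^{n/p_0}a(2^{k-m+1}P)$. In this case we also have $\alpha_k+\beta_k\le\tilde\gamma_{k-m+1}$, by \eqref{eq:gamma}. Hence the right side of \eqref{eq:one} is at most
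$$
G_P(x)\sum_{k\ge2}(\alpha_k+\beta_k)+2^{n/p_0}\,\tilde a(P).
$$
Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}

We use three standard properties of a weight $w\in RH_\rho$, $\rho\ge1$: the measure $dw$ is doubling, it has the same null sets as $dx$, and $w\in RH_{\rho+\varepsilon}$ for some $\varepsilon>0$, see \cite{Gra}. By the last one there are finite exponents $q<s<r\le q_0$ with $w\in RH_{(r/s)'}$. If $q_0<\infty$, take $r=q_0$ and $s$ close to $q$. Otherwise take $s=2q$ and $r$ large. H\"older's inequality then gives, for every $g\ge0$ and every cube $S$,
\begin{equation}\label{eq:RH}
\frac1{w(S)}\int_Sg^{s/r}\,dw\lesssim\left(\frac1{|S|}\int_Sg\,dx\right)^{s/r}.
\end{equation}
We repeat the three steps with $dw$ in place of $dx$, and with $\delta=s/(2r)$ in place of the power $1/2$. The functions $H$, $G_P$ and the set $E$ do not change. Neither does Proposition \ref{prop:compare}, whose proof made no use of $D_q$.

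By doubling and \eqref{eq:pair}, the argument for \eqref{eq:Vitali} shows that
$$
K_w:=\|H\|_{L^{q,\infty}(w)}\lesssim\bar a(2Q)\,w(Q)^{1/q}.
$$
From \eqref{eq:RH} with $g=G_P^{1/2}$ and the first inequality in \eqref{eq:G} we get
\begin{equation}\label{eq:Gw}
\int_PG_P^\delta\,dw\lesssim w(P)\,\tilde a(P)^\delta\le\int_PH^\delta\,dw,\qquad P\in\D(Q).
\end{equation}

Assume $w(E)>0$ and define $\Sc_j$ by the condition $w(E\cap R)>2^{-j}w(R)$. Then $w(\Omega_j)\le2^jw(E)$, and doubling gives $w(E\cap R)\lesssim2^{-j}w(R)$ for $R\in\Sc_j\setminus\{Q\}$. The differentiation theorem holds for $dw$, so \eqref{eq:telescope} remains true.

Taking $g=|h|^r$ in \eqref{eq:RH} shows that $\|h\|_{L^s(w),R}\lesssim\|h\|_{q_0,R}$. By H\"older's inequality with exponent $s/\delta$, the estimate \eqref{eq:Holder} becomes
$$
\int_{E\cap R}|B_Pf-B_Rf|^\delta\,dw\lesssim2^{-j(1-\frac\delta s)}\int_R\big(H^\delta+G_P^\delta\big)\,dw .
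$$
We raise \eqref{eq:telescope} to the power $\delta<1$ and integrate over $E$. Using \eqref{eq:Gw} and \eqref{eq:Kolmogorov} as in Step 3,
$$
t^\delta\,w(E)\lesssim\sum_{j\ge1}2^{-j(1-\frac\delta s)}\int_{\Omega_j}H^\delta\,dw
\lesssim K_w^\delta\,w(E)^{1-\frac\delta q}\sum_{j\ge1}2^{-j\delta(\frac1q-\frac1s)}.
$$
Since $q<s$, we conclude that $t\,w(E)^{1/q}\lesssim K_w\lesssim\bar a(2Q)\,w(Q)^{1/q}$. \qed

\begin{thebibliography}{HMM}

\bibitem[BJM]{BJM} N. Badr, A. Jim\'enez-del-Toro and J.M. Martell, \emph{$L^p$ self-improvement of generalized Poincar\'e inequalities in spaces of homogeneous type}, J. Funct. Anal. \textbf{260} (2011), 3147--3188.

\bibitem[BKM]{BKM} L. Berkovits, J. Kinnunen and J.M. Martell, \emph{Oscillation estimates, self-improving results and good-$\lambda$ inequalities}, J. Funct. Anal. \textbf{270} (2016), 3559--3590; arXiv:1507.02398.

\bibitem[BM]{BM} F. Bernicot and J.M. Martell, \emph{Self-improving properties for abstract Poincar\'e type inequalities}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4793--4835; arXiv:1107.2260.

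\bibitem[CP]{CP} J. Canto and C. P\'erez, \emph{Extensions of the John-Nirenberg theorem and applications}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1507--1525; arXiv:1910.12957.

\bibitem[CPZ]{CPZ} A. Claros, C. P\'erez and L. Zheng, \emph{From generalized Poincar\'e to Poincar\'e-Sobolev inequalities via self-improving methods}, arXiv:2606.08556.

\bibitem[DY]{DY} X.T. Duong and L. Yan, \emph{New function spaces of BMO type, the John-Nirenberg inequality, interpolation, and applications}, Comm. Pure Appl. Math. \textbf{58} (2005), 1375--1420.

\bibitem[FPW]{FPW} B. Franchi, C. P\'erez and R.L. Wheeden, \emph{Self-improving properties of John-Nirenberg and Poincar\'e inequalities on spaces of homogeneous type}, J. Funct. Anal. \textbf{153} (1998), 108--146.

\bibitem[Gra]{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem[HM]{HM} S. Hofmann and S. Mayboroda, \emph{Hardy and BMO spaces associated to divergence form elliptic operators}, Math. Ann. \textbf{344} (2009), 37--116.

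\bibitem[HMM]{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 723--800.

\bibitem[JM]{JM} A. Jim\'enez-del-Toro and J.M. Martell, \emph{Self-improvement of Poincar\'e type inequalities associated with approximations of the identity and semigroups}, Potential Anal. \textbf{38} (2013), 805--841.

\bibitem[JN]{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem[Ler]{Ler} A.K. Lerner, \emph{Weighted norm inequalities for the local sharp maximal function}, J. Fourier Anal. Appl. \textbf{10} (2004), 465--474.

\bibitem[LLO]{LLO} A.K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022), e15; arXiv:2106.16202.

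\bibitem[MP]{MP} P. MacManus and C. P\'erez, \emph{Generalized Poincar\'e inequalities: sharp self-improving properties}, Internat. Math. Res. Notices (1998), 101--116.

\bibitem[Mil]{Mil} M. Milman, \emph{A note on self improvement of Poincar\'e-Sobolev inequalities via Garsia-Rodemich spaces}, arXiv:1510.00038.

\bibitem[Ste]{Ste} E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
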